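\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ch}{ch}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}

\title{Complex contraction on trees and\\ connectedness of the zero-free locus for large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the largest open set $\cU_\Delta\subseteq\C$ on which the independence polynomial of every graph of maximum degree at most $\Delta$ is nonzero. De Boer, Buys, Guerini, Peters and Regts conjectured that $\cU_\Delta$ is connected for every $\Delta\ge3$. We prove this for all $\Delta\ge1300$, in a stronger form: $\cU_\Delta$ is star-shaped about the origin, and its boundary is a Jordan curve which is locally Lipschitz away from the real axis. The finitely many smaller degrees remain open.

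In loose analogy with the complex contraction method of Li and Xie, we enclose the values of the tree recursion in a convex region and verify contraction by a first-order test at its boundary. Our region is determined by the recursion itself, and it contracts as the activity moves towards the origin. The test reduces to an exact identity for a tree whose value lies on the boundary. For this reason the argument applies up to the edge of $\cU_\Delta$, although no formula for that edge is known.
\end{abstract}

\section{Introduction}

The complex zeros of a partition function carry both physical and computational information. In physics, the theory of Yang and Lee \cite{YL} locates phase transitions at the points where the zeros of larger and larger systems accumulate. The components of the complement of this accumulation set play the role of phases.

In computer science, the interpolation method of Barvinok \cite{Bar} and Patel and Regts \cite{PaR} approximates a partition function by continuing its logarithm from a point where the value is trivial. The method needs a zero-free neighbourhood of a whole path from the trivial point to the target. Its reach is therefore one connected component of the zero-free set, and it is natural to ask whether other components exist.

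The basic case of this question is the hard-core model. Its partition function is the independence polynomial
\[
Z_G(\lambda)=\sum_{I\subseteq V(G)\text{ independent}}\lambda^{|I|}.
\]
Let $\cZ_\Delta$ be the set of all zeros of $Z_G$ over all graphs of maximum degree at most $\Delta$, and let $\cU_\Delta=\C\setminus\overline{\cZ_\Delta}$ be the \emph{zero-free locus}. De Boer, Buys, Guerini, Peters and Regts \cite{BBGPR} proved that every point of $\overline{\cZ_\Delta}$ is a limit of activities at which approximating $Z_G$ is $\#$P-hard. They conjectured that $\cU_\Delta$ is connected for every $\Delta\ge3$, so that interpolation reaches all remaining points. To our knowledge, this has not been proved for any $\Delta\geq 3$. One difficulty is that $\cU_\Delta$ has no explicit description. An explicit zero-free region, however large, does not exclude small islands just outside it.

In this paper we prove the conjecture for $\Delta\ge1300$. Our argument loosely resembles the approach of Li and Xie \cite{LX}, who obtain zero-free neighbourhoods of real intervals without proving correlation decay. They regard the tree recursion as a dynamical system, change coordinates so that products become sums, and trap the dynamics in a convex region. Contraction is then checked through one derivative on the boundary of the region.

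To treat the whole locus, we do not prescribe a region. We take the smallest disc about the origin that contains the root marginals of all trees up to a given size, and we differentiate with respect to the activity. Some tree has its marginal on the boundary of the disc, and every tree obtained from it by pruning has its marginal in the disc. After a M\"obius change of coordinate, pruning becomes a sum along a path and the disc becomes a half-plane. A positive combination of the resulting linear inequalities shows that the disc shrinks as the activity moves inwards.

\section{Our Results}

Write $d=\Delta-1$. Let $M(\lambda)$ be the supremum of the modulus of the root marginal over all finite rooted trees with at most $d$ children per vertex (Section~\ref{sec:trees}).

For every $\Delta\ge1300$:
\begin{itemize}
\item[1.] The locus $\cU_\Delta$ is star-shaped about $0$, and hence connected (Theorem~\ref{thm:star}).
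\item[2.] There is a positive continuous function $\rho$ with $\cU_\Delta=\{te^{\ii\theta}:0\le t<\rho(\theta)\}$. The zeros are dense outside the Jordan curve $t=\rho(\theta)$, and none lies on or inside it (Theorem~\ref{thm:jordan}).
\item[3.] Away from the real axis, $\ln\rho$ satisfies a local Lipschitz bound independent of $\Delta$. A nonreal $\lambda$ lies on or inside the curve if and only if $M(\lambda)\le 34/(d-45)$ (Theorem~\ref{thm:jordan}).
\end{itemize}

For every $\Delta\ge3$:
\begin{itemize}
\item[4.] If $M(\lambda)\le d^{-1/2}$, then $M$ decreases along the segment from $\lambda$ to $0$, and this segment contains no zeros (Theorem~\ref{thm:radial}).
\end{itemize}
We do not prove the conjecture for $3\le\Delta<1300$.

\section{Related Work}

The largest zero-free disc about the origin was found by Shearer \cite{She}; see also Scott and Sokal \cite{SS}. Weitz \cite{Wei} reduced marginals on graphs to marginals on trees. Using this reduction, Peters and Regts \cite{PeR} proved zero-freeness near the positive axis up to the uniqueness threshold. Further explicit regions appear in \cite{BC,BCSV,LX}. Recent work relates zeros to decay of correlations \cite{PRR} and treats other graph classes \cite{CSS,HP}.

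In the other direction, $\cU_\Delta$ lies inside an explicit cardioid. This follows from the work of Bez\'akov\'a, Galanis, Goldberg and \v{S}tefankovi\v{c} \cite{BGGS} and of de Boer et al.\ \cite{BBGPR}. Buys \cite{Buy} showed that zeros can also occur inside the cardioid.

The closest earlier work is by Bencs, Buys and Peters \cite{BBP}. They show that the rescaled sets $d\cdot\cU_{d+1}$ converge to a limit domain as $d\to\infty$. In the limiting recursion children can be mixed in arbitrary real proportions, and the resulting convexity makes the limit domain star-shaped. This does not give connectedness at any finite degree, because extra components could disappear in the limit. At finite degree we must remove whole subtrees, and we control the effect of this discrete operation exactly.

\section{Preliminary}

We write $A^\circ$ and $\overline A$ for the interior and closure of $A\subseteq\C$. The set $A$ is \emph{star-shaped} if $t\lambda\in A$ whenever $\lambda\in A$ and $t\in[0,1]$. The modulus of a rational function is regarded as a continuous map from $\C$ to $[0,\infty]$.

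The following elementary lemma lets us test contraction only where a maximum is attained.

\begin{lemma}\label{lem:test}
Let $f_1,\dots,f_N$ be rational functions and $F=\max_i|f_i|$. Let $\lambda:[0,\infty)\to\C$ be a $C^1$ path, and let $r,\alpha>0$ with $F(\lambda(0))\le r$. Suppose that whenever $F(\lambda(\tau))\le r$, we have $F(\lambda(\tau))>0$ and
\[
\frac{\mathrm d}{\mathrm d\tau}\ln|f_i(\lambda(\tau))|\le-\alpha
\quad\text{for every $i$ with }|f_i(\lambda(\tau))|=F(\lambda(\tau)).
\]
Then $F(\lambda(\tau))\le e^{-\alpha\tau}F(\lambda(0))$ for all $\tau\ge0$.
\end{lemma}

\subsection{The Zero-Free Locus}

Throughout, $\Delta\ge3$ and $d=\Delta-1$. The uniqueness threshold and Shearer's radius are
\[
\lambda_c(\Delta)=\frac{d^d}{(d-1)^{d+1}},\qquad
\lambda_*(\Delta)=\frac{d^d}{(d+1)^{d+1}}.
\]
Since $(1+1/k)^k<e$ for $k\geq 1$, we have
\begin{equation}\label{eq:thresholds}
\lambda_*(\Delta)>\frac1{e(d+1)},\qquad\text{and}\qquad
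\lambda_c(\Delta)<\frac{ed}{(d-1)^2}<\frac e{d-2}\quad\text{for }d\ge3.
\end{equation}
The proofs of our theorems use two results from the literature.

\begin{thm}\label{thm:known}
For every $\Delta\ge3$ the following hold.
\begin{enumerate}
\item \textup{(\cite{BBGPR}, building on \cite{BGGS})} The set $\cU_\Delta$ is contained in the cardioid $\{u\,d^d/(d-u)^{d+1}:|u|\le1\}$. In particular, $|\lambda|\le\lambda_c(\Delta)$ for all $\lambda\in\cU_\Delta$.
\item \textup{(\cite{PeR})} The interval $[0,\lambda_c(\Delta))$ is contained in $\cU_\Delta$.
\end{enumerate}
\end{thm}

Part 2 is needed only to describe the boundary curve at the positive real axis.

\subsection{Rooted Trees}\label{sec:trees}

Let $\cT$ be the set of nonempty finite rooted trees, up to isomorphism, in which every vertex has at most $d$ children. Let $\cT_n$ be the finite subset of trees with at most $n$ vertices. We denote the root by $o$, the set of children of $v$ by $\ch(v)$, and the subtree consisting of $v$ and its descendants by $T_v$.

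Write $Z_T=Z_T^{\rm in}+Z_T^{\rm out}$, according to whether the independent set contains the root. The \emph{ratio} and the \emph{marginal} of $T$ are the rational functions
\[
R_T=\frac{Z_T^{\rm in}}{Z_T^{\rm out}},\qquad
p_T=\frac{Z_T^{\rm in}}{Z_T}=\frac{R_T}{1+R_T}.
\]
When $T$ is fixed, we abbreviate $R_v=R_{T_v}$ and $p_v=p_{T_v}$.

\begin{definition}
Set $M_n(\lambda)=\max_{T\in\cT_n}|p_T(\lambda)|$ and $M(\lambda)=\sup_nM_n(\lambda)$. A tree $T\in\cT_n$ is $n$-extremal at $\lambda$ if $|p_T(\lambda)|=M_n(\lambda)$.
\end{definition}

\section{Radial Contraction for All Degrees}

In this section we show that the disc of radius $M(\lambda)$ contracts along rays, provided that it is not too large.

\begin{thm}\label{thm:radial}
Let $\Delta\ge3$ and suppose that $M(\lambda)\le d^{-1/2}$. Then for every $t\in[0,1]$,
\[
M(t\lambda)\le t^{1/4}M(\lambda),
\]
and $Z_G(t\lambda)\neq0$ for every graph $G$ of maximum degree at most $\Delta$.
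\end{thm}

The hypothesis concerns the single activity $\lambda$, and it places no restriction on the argument of $\lambda$. The conclusion supplies the path to the origin.

\subsection{Computation Tree}

We have $Z^{\rm in}_{T_v}=\lambda\prod_{w\in\ch(v)}Z^{\rm out}_{T_w}$ and $Z^{\rm out}_{T_v}=\prod_{w\in\ch(v)}Z_{T_w}$. Dividing gives the tree recursion
\begin{equation}\label{eq:rec}
R_v=\frac{p_v}{1-p_v}=\lambda\prod_{w\in\ch(v)}(1-p_w)=\lambda\prod_{w\in\ch(v)}\frac1{1+R_w}.
\end{equation}
This is an identity of rational functions. If $M_n(\lambda)<1$, then for trees in $\cT_n$ all its terms are finite at $\lambda$ and $1+R_v=1/(1-p_v)\neq0$. If moreover $\lambda\ne0$, then $R_v\ne0$ and $p_v\neq0$.

For $|\lambda|\le\lambda_*(\Delta)$, induction in \eqref{eq:rec} gives $|R_v|\le\lambda_*(\Delta)(1-\frac1{d+1})^{-d}=\frac1{d+1}$. Hence
\begin{equation}\label{eq:shearer}
M(\lambda)\le1/d\qquad\text{for }|\lambda|\le\lambda_*(\Delta).
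\end{equation}

\subsection{Bounded Marginals Imply Absence of Zeros}

The next lemma is a form of Weitz's reduction \cite{Wei}, as used in \cite{PeR,BC,LX}.

\begin{lemma}\label{lem:zerofree}
If $M(\lambda)<1$, then $Z_G(\lambda)\ne0$ for every graph $G$ of maximum degree at most $\Delta$.
\end{lemma}

\subsection{Convert Pruning to a Sum along a Path}

Fix $\lambda\neq0$ with $M_n(\lambda)<1$, and fix $T\in\cT_n$. All functions below are evaluated at $\lambda$. Define numbers $b_v\ne0$ and $g_v$ from the root downwards by
\begin{equation}\label{eq:bg}
b_o=1-p_o,\quad g_o=1,\qquad
b_w=-p_wb_v,\quad g_w=g_v+\frac1{b_w}\quad\text{for }w\in\ch(v).
\end{equation}
The numbers $b_v$ describe an infinitesimal change of the activity. The numbers $g_v$ describe the removal of a subtree.

\begin{lemma}\label{lem:prune}
With this notation:
\begin{enumerate}
\item the logarithmic derivative $B_T:=\lambda p_T'(\lambda)/p_T(\lambda)$ equals $\sum_{v}b_v$;
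\item for every $v\ne o$ we have $g_v\ne0$ and $p_{T\setminus T_v}=p_T\,(1-1/g_v)$.
\end{enumerate}
\end{lemma}

\begin{remark}
Both formulas have classical forms. The first expresses that influences multiply along paths in a tree; see for example \cite{CLV}. The second is Waadeland's tail formula for continued fractions \cite{Waa}, applied to the path from $o$ to $v$. The new step is to combine them at an extremal tree.
\end{remark}

In the coordinate $g$ defined by $p=p_T(1-1/g)$, the disc $|p|\le|p_T|$ becomes the half-plane $\re g\ge1/2$. We therefore put
\[
\gamma_v=\re g_v-\tfrac12 .
\]

\subsection{Complex Contraction along Rays}

Since $\re b=|b|^2\re(1/b)$, the real part of $B_T$ is a weighted sum of the increments of $\gamma$. Summing by parts on the tree gives our main identity.

\begin{lemma}\label{lem:identity}
Let $\lambda\ne0$, $M_n(\lambda)<1$ and $T\in\cT_n$. Then
\begin{equation}\label{eq:identity}
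\re B_T=\frac{1-|p_o|^2}{2}+\sum_{v}\gamma_v|b_v|^2\Big(1-\sum_{w\in\ch(v)}|p_w|^2\Big).
\end{equation}
If $T$ is $n$-extremal at $\lambda$, then $\gamma_v\ge0$ for every vertex $v$.
\end{lemma}

The individual terms $\re b_v$ need not have a fixed sign. But if $T$ is extremal and $M_n(\lambda)\le d^{-1/2}$, then every term on the right of \eqref{eq:identity} is nonnegative. Theorem~\ref{thm:radial} now follows from Lemma~\ref{lem:test}; see Appendix~\ref{app:radial}.

\section{The Zero-Free Locus for Large Degree}

In this section and the next we assume $\Delta\ge1300$, that is, $d\ge1299$. Define
\[
r=\frac{34}{d-45},\qquad \cS=\{\lambda\in\C:M(\lambda)\le r\}.
\]
The quantities $r$, $dr$ and $dr^2$ decrease with $d$. Evaluating them at $d=1299$ gives
\begin{equation}\label{eq:r}
r<\frac1{30},\qquad dr<36,\qquad dr^2\le\frac{1501644}{1572516}<\frac{24}{25}.
\end{equation}

\begin{thm}\label{thm:star}
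For every $\Delta\ge1300$ we have $\cU_\Delta=\cS^\circ$, and both $\cS$ and $\cU_\Delta$ are star-shaped. In particular, $\cU_\Delta$ is connected.
\end{thm}

This gives the consequence that motivated the conjecture in \cite{BBGPR}. For each $\lambda\in\cU_\Delta\cap\mathbb Q[\ii]$, a neighbourhood of the segment $[0,\lambda]$ is zero-free. The interpolation method \cite{Bar,PaR} then gives an FPTAS for $Z_G(\lambda)$ on graphs of maximum degree at most $\Delta$.

To apply Theorem~\ref{thm:radial}, we need a bound on $M$ that holds in every component of $\cU_\Delta$. Attaching copies of a tree to all vertices of a graph changes the effective activity, at the price of some of the available degree.

\begin{lemma}\label{lem:gadget}
Let $\lambda\in\cU_\Delta$, $T\in\cT$, and let $m$ be an integer with $2\le m\le d$. Then $\lambda(1-p_T(\lambda))^{d-m}\in\cU_{m+1}$.
\end{lemma}

Take $m$ close to $d/4$. A large marginal would then produce an effective activity outside the cardioid for degree $m+1$, which Theorem~\ref{thm:known} forbids.

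\begin{lemma}\label{lem:apriori}
For every $\Delta\ge1300$ we have $\cU_\Delta\subseteq\cS$.
\end{lemma}

Thus zero-freeness forces the marginals to be of order $1/d$, while Theorem~\ref{thm:radial} tolerates marginals as large as $d^{-1/2}$. Theorem~\ref{thm:star} follows; see Appendix~\ref{app:star}.

\section{The Boundary of the Zero-Free Locus}

A star-shaped domain may still have radial slits. In this section we show that $\cU_\Delta$ has none. For $\theta\in(0,\pi)$ put $y(\theta)=\ln\tan(\theta/2)$.

\begin{thm}\label{thm:jordan}
Let $\Delta\ge1300$. There is a positive, continuous, even, $2\pi$-periodic function $\rho$ such that
\[
\cU_\Delta=\{te^{\ii\theta}:0\le t<\rho(\theta)\},\qquad
\overline{\cZ_\Delta}=\{te^{\ii\theta}:t\ge\rho(\theta)\}.
\]
Moreover:
\begin{enumerate}
\item $\rho(0)=\lambda_c(\Delta)$ and $\rho(\pi)=\lambda_*(\Delta)$;
\item $|\ln\rho(\theta)-\ln\rho(\theta')|\le10^4\,|y(\theta)-y(\theta')|$ for all $\theta,\theta'\in(0,\pi)$;
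\item $\overline{\cU_\Delta}$ contains no point of $\cZ_\Delta$, and a nonreal $\lambda$ lies in $\overline{\cU_\Delta}$ if and only if $M(\lambda)\le r$.
\end{enumerate}
\end{thm}

We need contraction in a cone of directions, so we bound the argument of $B_T$. If $b_v$ is nearly imaginary on several consecutive levels, then the marginals on these levels are nearly real. By \eqref{eq:rec}, the activity is then nearly real as well. The next lemma makes this quantitative.

\begin{lemma}\label{lem:angle}
Let $\lambda=|\lambda|e^{\ii\theta}\neq0$ satisfy $M_n(\lambda)\le r$, and let $T$ be $n$-extremal at $\lambda$. Then
\[
\re B_T\ge\frac1{25}\qquad\text{and}\qquad|\sin\theta|\,|B_T|\le7600\,\re B_T .
\]
\end{lemma}

In the coordinates $(\ln|\lambda|,y(\theta))$, the resulting directions fill a cone of fixed opening. This is the shape of the regions in \cite{LX}, now appearing in the parameter plane.

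\begin{lemma}\label{lem:cone}
Suppose that $e^{x_0+\ii\theta_0}\in\cS$, where $x_0$ is real and $\theta_0\in(0,\pi)$. Then $e^{x+\ii\theta}\in\cS$ for all real $x$ and all $\theta\in(0,\pi)$ with
\[
|y(\theta)-y(\theta_0)|\le10^{-4}(x_0-x).
\]
\end{lemma}

This gives continuity of $\rho$ away from the real axis. The two real directions are treated separately in Appendix~\ref{app:jordan}.

\section{Conclusion and Discussion}

For $\Delta\ge1300$, a single Jordan curve separates the zero-free activities of the hard-core model from the region where zeros are dense. The proof uses the tree recursion directly, and it needs neither correlation decay nor a formula for the curve.

The conjecture remains open for $3\le\Delta<1300$. By Theorem~\ref{thm:radial}, it holds for any degree at which $M\le d^{-1/2}$ throughout $\cU_\Delta$. Lemma~\ref{lem:apriori} uses only the outer radius of the cardioid, so a finer estimate may lower the constant $1300$. The degrees $\Delta=3,4,5$ need a further idea. There the one-vertex tree already has marginal greater than $d^{-1/2}$ when $\lambda$ is slightly below $\lambda_c(\Delta)$.

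It would also be interesting to know whether other 2-spin systems admit an identity like \eqref{eq:identity}.

\appendix

\section{Proof of Lemma \ref{lem:test}}
\begin{proof}
Fix $\beta\in(0,\alpha)$. The function $h(\tau)=e^{\beta\tau}F(\lambda(\tau))$ is continuous with values in $[0,\infty]$. Let $\tau^*$ be the supremum of all $\tau$ such that $h\le h(0)$ on $[0,\tau]$, and suppose that $\tau^*<\infty$. By continuity $h(\tau^*)\le h(0)$, so $F(\lambda(\tau^*))\le r$.

Consider the functions $e^{\beta\tau}|f_i(\lambda(\tau))|$. If $i$ attains the maximum at $\tau^*$, this function has negative derivative there. Otherwise it is continuous and its value at $\tau^*$ is smaller than $h(\tau^*)$. There are finitely many indices, so $h\le h(\tau^*)$ on an interval to the right of $\tau^*$. This contradicts the definition of $\tau^*$. Hence $h\le h(0)$ everywhere, and we let $\beta\to\alpha$.
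\end{proof}

\section{Proof of Lemma \ref{lem:zerofree}}
\begin{proof}
We prove two statements for graphs $G$ of maximum degree at most $\Delta$, by induction on the number of vertices:
\begin{enumerate}
\item $Z_G(\lambda)\neq0$;
\item if $v$ has degree at most $d$, then $Z_{G-v}(\lambda)/Z_G(\lambda)=1-p_T(\lambda)$ for some $T\in\cT$.
\end{enumerate}
Both hold for the graph with no vertices.

Let $v$ be any vertex, with neighbours $v_1,\dots,v_k$, and put $G_i=G-\{v,v_1,\dots,v_{i-1}\}$. The vertex $v_i$ has degree at most $d$ in $G_i$. By induction $Z_{G-v}\neq0$, and there are trees $S_i\in\cT$ with $Z_{G_i-v_i}/Z_{G_i}=1-p_{S_i}$. Since $Z_G=Z_{G-v}+\lambda Z_{G-\{v,v_1,\dots,v_k\}}$, telescoping gives
\[
\frac{Z_G}{Z_{G-v}}=1+\lambda\prod_{i=1}^k(1-p_{S_i}).
\]
Let $T\in\cT$ be the tree whose root has the subtrees $S_1,\dots,S_{\min(k,d)}$.

If $k\le d$, the right side equals $1+R_T=1/(1-p_T)$, which proves both statements. If $k=d+1$, it equals
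\[
1+R_T(1-p_{S_k})=\frac{1-p_Tp_{S_k}}{1-p_T},
\]
which is nonzero because $M(\lambda)<1$.
\end{proof}

\section{Proof of Lemma \ref{lem:prune}}
\begin{proof}
\textbf{(1)} Put $D_v=\lambda R_v'/R_v$. From $p_v=R_v/(1+R_v)$ we get
\[
\frac{\lambda p_v'}{p_v}=(1-p_v)D_v,\qquad
\frac{\lambda(1+R_v)'}{1+R_v}=p_vD_v .
\]
The logarithmic derivative of \eqref{eq:rec} is therefore $D_v=1-\sum_{w\in\ch(v)}p_wD_w$. Multiplying by $b_v$ gives $b_vD_v=b_v+\sum_{w\in\ch(v)}b_wD_w$. Hence $B_T=b_oD_o=\sum_vb_v$.

\medskip
\textbf{(2)} Let $o=v_0,v_1,\dots,v_\ell=v$ be the path to $v$. For $i<\ell$ let $\tilde R_i$ be the ratio at $v_i$ in the pruned tree $T\setminus T_v$, and set $\tilde R_\ell=0$. All subtrees of the pruned tree lie in $\cT_n$, so each $\tilde R_i$ is finite and different from $-1$. Define
\[
x_i=b_{v_i}\sum_{h=i}^{\ell}\frac1{b_{v_h}},\qquad\text{so that}\qquad
x_\ell=1,\quad x_{i-1}=1-\frac{x_i}{p_{v_i}} .
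\]
We show by downward induction that $x_i\ne0$ and $\tilde R_i=R_{v_i}(1-1/x_i)$. This is clear for $i=\ell$. If it holds for $i$, then
\begin{equation}\label{eq:step}
1+\tilde R_i=(1+R_{v_i})\Big(1-\frac{p_{v_i}}{x_i}\Big).
\end{equation}
The left side is nonzero, so $x_i\ne p_{v_i}$. For $i\ge1$ this gives $x_{i-1}\ne0$. In the recursion at $v_{i-1}$ only the factor belonging to $v_i$ changes, so
\[
\tilde R_{i-1}=R_{v_{i-1}}\frac{1+R_{v_i}}{1+\tilde R_i}
=R_{v_{i-1}}\frac{x_i}{x_i-p_{v_i}}
=R_{v_{i-1}}\Big(1-\frac1{x_{i-1}}\Big).
\]
This completes the induction.

Equation \eqref{eq:step} with $i=0$ now gives $x_0\ne p_o$ and
\[
p_{T\setminus T_v}=\frac{\tilde R_0}{1+\tilde R_0}=p_o\,\frac{x_0-1}{x_0-p_o}.
\]
By \eqref{eq:bg} we have $x_0-1=(1-p_o)(g_v-1)$, and hence $x_0-p_o=(1-p_o)g_v$. Thus $g_v\neq0$, and the last fraction equals $1-1/g_v$.
\end{proof}

\section{Proof of Lemma \ref{lem:identity}}
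\begin{proof}
For $w\in\ch(v)$, definition \eqref{eq:bg} gives
\begin{equation}\label{eq:increment}
\re b_w=|b_w|^2\re\frac1{b_w}=|b_w|^2(\gamma_w-\gamma_v)
=\gamma_w|b_w|^2-|p_w|^2\,\gamma_v|b_v|^2 .
\end{equation}
At the root we have $\gamma_o=1/2$, so
\[
\re b_o=1-\re p_o=\frac{1-|p_o|^2}2+\frac{|1-p_o|^2}2=\frac{1-|p_o|^2}2+\gamma_o|b_o|^2 .
\]
Adding these equations over all vertices and using Lemma~\ref{lem:prune}(1) proves \eqref{eq:identity}.

Now let $T$ be $n$-extremal and $v\ne o$. Since $T\setminus T_v\in\cT_n$ and $p_T\ne0$, Lemma~\ref{lem:prune}(2) gives $|1-1/g_v|\le1$. This says $|g_v-1|\le|g_v|$, that is, $\gamma_v\ge0$.
\end{proof}

\section{Proof of Theorem \ref{thm:radial}}\label{app:radial}
\begin{proof}
Since $M(0)=0$ and $Z_G(0)=1$, we may assume $\lambda\ne0$ and $t>0$. Fix $n$ and consider the path $\lambda(\tau)=e^{-\tau}\lambda$.

Suppose that $M_n(\lambda(\tau))\le d^{-1/2}$, and let $T$ be $n$-extremal at $\lambda(\tau)$. Then $p_T\ne0$, and $\sum_{w\in\ch(v)}|p_w|^2\le1$ for every $v$. By Lemma~\ref{lem:identity},
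\[
\frac{\mathrm d}{\mathrm d\tau}\ln|p_T(\lambda(\tau))|=-\re B_T\le-\frac{1-1/d}2\le-\frac14 .
\]
Lemma~\ref{lem:test} gives $M_n(e^{-\tau}\lambda)\le e^{-\tau/4}M_n(\lambda)$ for all $\tau\geq 0$. Taking the supremum over $n$ proves the first claim. The second follows from Lemma~\ref{lem:zerofree}.
\end{proof}

\section{Proof of Lemma \ref{lem:gadget}}
\begin{proof}
Put $j=d-m$, and let $N\subseteq\cU_\Delta$ be an open disc around $\lambda$. The tree $T$ has maximum degree at most $\Delta$, so $Z_T$ has no zero in $N$. Hence
\[
\mu(z)=z\,(1-p_T(z))^j=z\,\big(Z_T^{\rm out}(z)/Z_T(z)\big)^j
\]
is holomorphic on $N$. It is a nonconstant rational function, since $\mu'(0)=1$. So $\mu(N)$ is open.

Let $H$ be a graph of maximum degree at most $m+1$. Form $G$ by joining each vertex of $H$ to the roots of $j$ new copies of $T$. The vertices of $H$ now have degree at most $m+1+j=\Delta$, and all other vertices have degree at most $d+1=\Delta$. Summing over the independent sets of the copies first gives
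\[
Z_G(z)=Z_T(z)^{j|V(H)|}\,Z_H(\mu(z))\qquad(z\in N).
\]
The left side is nonzero on $N$, so $Z_H$ has no zero in $\mu(N)$. The open set $\mu(N)$ therefore avoids $\cZ_{m+1}$, and hence lies in $\cU_{m+1}$.
\end{proof}

\section{Proof of Lemma \ref{lem:apriori}}
\begin{proof}
Let $\lambda\in\cU_\Delta$. If $|\lambda|\le\lambda_*(\Delta)$, then $M(\lambda)\le1/d\le r$ by \eqref{eq:shearer}. Otherwise $|\lambda|>1/(e(d+1))$ by \eqref{eq:thresholds}, and we argue as follows.

Put $m=\lfloor d/4\rfloor$ and $j=d-m$. Then $m-2\ge(d-11)/4$ and $d\le4j/3$. Let
\[
A=\max\Big\{1,\ \sup_{T\in\cT}|1-p_T(\lambda)|\Big\}.
\]
The number $\lambda$ lies in $\cU_\Delta\subseteq\cU_{m+1}$. By Lemma~\ref{lem:gadget}, every number $\lambda(1-p_T(\lambda))^j$ also lies in $\cU_{m+1}$. Theorem~\ref{thm:known}(1) and \eqref{eq:thresholds}, both for degree $m+1$, give
\[
|\lambda|A^j\le\lambda_c(m+1)<\frac e{m-2}\le\frac{4e}{d-11}.
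\]
Since $A\ge1$, the recursion \eqref{eq:rec} shows that every $T\in\cT$ satisfies $|R_T|\le|\lambda|A^d\le|\lambda|A^{4j/3}$. Therefore
\[
|R_T|^3\le\frac{(|\lambda|A^j)^4}{|\lambda|}
\le\frac{256\,e^5}{(d-11)^3}\cdot\frac{d+1}{d-11}
<\frac{34^3}{(d-11)^3}.
\]
The last step uses $256e^5<38000$, $\frac{d+1}{d-11}\le\frac{1300}{1288}<1.01$ and $34^3=39304$. Thus $|R_T|<34/(d-11)$, and
\[
|p_T|\le\frac{|R_T|}{1-|R_T|}<\frac{34}{d-45}=r. \qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:star}}\label{app:star}
\begin{proof}
The set $\cU_\Delta$ is open, so Lemma~\ref{lem:apriori} gives $\cU_\Delta\subseteq\cS^\circ$. By Lemma~\ref{lem:zerofree}, $\cS$ contains no point of $\cZ_\Delta$, so $\cS^\circ\subseteq\cU_\Delta$.

By \eqref{eq:r} we have $r<d^{-1/2}$, so Theorem~\ref{thm:radial} shows that $\cS$ is star-shaped. For $t\in(0,1]$ the set $t\cS^\circ$ is open and contained in $\cS$, hence contained in $\cS^\circ$. Finally $0\in\cS^\circ$ by \eqref{eq:shearer}. Thus $\cU_\Delta=\cS^\circ$ is star-shaped.
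\end{proof}

\section{Proof of Lemma \ref{lem:angle}}
\begin{proof}
By Lemma~\ref{lem:identity} all $\gamma_v$ are nonnegative. Put $Q=\sum_v\gamma_v|b_v|^2$. From \eqref{eq:identity} and \eqref{eq:r},
\begin{equation}\label{eq:reB}
\re B_T\ge\frac{1-r^2}2+\frac Q{25}\ge\frac{1+Q}{25},
\end{equation}
which proves the first claim.

For $z\neq0$ let $s(z)=|\im z|/|z|$. The addition formula for the sine gives $s(z_1z_2^{\pm1})\le s(z_1)+s(z_2)$. Also $s(\ii z)=|\re z|/|z|$.

\medskip
\textbf{(1) The real parts of the $b_v$.} By \eqref{eq:increment}, together with $|b_o|\le2$ and $dr^2\le1$,
\[
X:=\sum_v|\re b_v|\le2+Q+dr^2Q\le2(1+Q).
\]

\textbf{(2) The arguments of the marginals.} For $w\in\ch(v)$ we have $p_w=-(\ii b_w)/(\ii b_v)$, so $s(p_w)\le s(\ii b_w)+s(\ii b_v)$. Multiplying by $|b_w|=|p_w||b_v|$ gives
\[
|b_w|\,s(p_w)\le|\re b_w|+|p_w|\,|\re b_v| .
\]
Sum over $w\neq o$, add the root term, which is at most $2$, and use $dr<36$. This yields
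\[
Y:=\sum_v|b_v|\,s(p_v)\le2+37X\le76(1+Q).
\]

\textbf{(3) The argument of the activity.} For $0<|p|\le1/2$ we have
\[
s(1-p)=\frac{|p|\,s(p)}{|1-p|}\le2|p|\,s(p)\le s(p).
\]
By \eqref{eq:rec}, $\lambda=p_v(1-p_v)^{-1}\prod_{w\in\ch(v)}(1-p_w)^{-1}$ for every vertex $v$. Hence
\[
|\sin\theta|=s(\lambda)\le2s(p_v)+2\sum_{w\in\ch(v)}|p_w|\,s(p_w).
\]
Multiply by $|b_v|$ and sum over $v$. With Lemma~\ref{lem:prune}(1) and \eqref{eq:reB} we obtain
\[
|\sin\theta|\,|B_T|\le|\sin\theta|\sum_v|b_v|\le4Y\le304(1+Q)\le7600\,\re B_T. \qedhere
\]
\end{proof}

\section{Proof of Lemma \ref{lem:cone}}
\begin{proof}
The map $y$ is a diffeomorphism from $(0,\pi)$ onto $\mathbb R$, with $y'(\theta)=1/\sin\theta$. For real $\kappa$ with $|\kappa|\le10^{-4}$, define a path by
\[
y(\theta(\tau))=y(\theta_0)+\kappa\tau,\qquad
\lambda(\tau)=e^{x_0-\tau+\ii\theta(\tau)}\qquad(\tau\ge0).
\]
Every point in the statement lies on one of these paths. Along the path, $\lambda'(\tau)/\lambda(\tau)=-1+\ii\kappa\sin\theta(\tau)$.

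Fix $n$. Suppose that $M_n(\lambda(\tau))\le r$, and let $T$ be $n$-extremal at $\lambda(\tau)$. Then $p_T\neq0$, and Lemma~\ref{lem:angle} gives
\[
\frac{\mathrm d}{\mathrm d\tau}\ln|p_T(\lambda(\tau))|
=\re\big[(-1+\ii\kappa\sin\theta(\tau))B_T\big]
\le-(1-0.76)\re B_T\le-\frac1{200}.
\]
By Lemma~\ref{lem:test}, $M_n\le r$ along the whole path. This holds for every $n$, so the path lies in $\cS$.
\end{proof}

\section{Proof of Theorem \ref{thm:jordan}}\label{app:jordan}
\begin{proof}
The set $\cS$ is closed because each $M_n$ is continuous. It is bounded because the one-vertex tree gives $|\lambda/(1+\lambda)|\le r<1$. Since $\cU_\Delta\subseteq\cS$, we get $\overline{\cU_\Delta}\subseteq\cS$. By Lemma~\ref{lem:zerofree}, $\overline{\cU_\Delta}$ contains no point of $\cZ_\Delta$.

Define $\rho(\theta)=\sup\{t\geq 0:te^{\ii\theta}\in\cU_\Delta\}$. The set $\cU_\Delta$ is open and star-shaped, so the two displayed formulas of the theorem hold and $\rho$ is lower semicontinuous. The function $\rho$ is even because each $Z_G$ has real coefficients. By \eqref{eq:shearer} and Theorem~\ref{thm:known}(1),
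\begin{equation}\label{eq:rho}
\lambda_*(\Delta)\le\rho(\theta)\le\lambda_c(\Delta)\qquad\text{for all }\theta .
\end{equation}

\textbf{(1) The case $0<\theta<\pi$.} Let $\bar\rho(\theta)=\max\{t\geq 0:te^{\ii\theta}\in\cS\}$, so that $\rho\le\bar\rho$. Lemma~\ref{lem:cone}, applied at $\bar\rho(\theta)e^{\ii\theta}$, gives
\[
\ln\bar\rho(\theta')\ge\ln\bar\rho(\theta)-10^4\,|y(\theta')-y(\theta)| .
\]
Exchanging $\theta$ and $\theta'$ shows that $\bar\rho$ satisfies the bound in item 2. In particular $\bar\rho$ is continuous on $(0,\pi)$.

The set $\{te^{\ii\theta}:0<\theta<\pi,\ 0<t<\bar\rho(\theta)\}$ is therefore open. It lies in $\cS$, which is star-shaped, and so it lies in $\cS^\circ=\cU_\Delta$. Hence $\rho=\bar\rho$ on $(0,\pi)$, which proves item 2. By symmetry under conjugation, it also shows that every nonreal point of $\cS$ lies in $\overline{\cU_\Delta}$. This completes item 3.

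\medskip
\textbf{(2) The case $\theta=0$.} Theorem~\ref{thm:known}(2) and \eqref{eq:rho} give $\rho(0)=\lambda_c(\Delta)$. This is the maximum value of $\rho$. So $\rho$ is upper semicontinuous at $0$, and therefore continuous there.

\medskip
\textbf{(3) The case $\theta=\pi$.} We first show that $t>0$ and $-t\in\cS$ imply $t\le\lambda_*(\Delta)$. Let $-a_k$ be the ratio at $\lambda=-t$ of the complete $d$-ary tree with $k$ levels, and put $a_0=0$. Then
\[
a_{k+1}=\frac{t}{(1-a_k)^d},\qquad |a_k|\le\frac r{1-r}<1 .
\]
The map $a\mapsto t(1-a)^{-d}$ is increasing on $[0,1)$, and $a_1>a_0$. So the sequence increases to a limit $a\in(0,1)$. This limit satisfies $t=a(1-a)^d$. The maximum of $a(1-a)^d$ on $[0,1]$ is $\lambda_*(\Delta)$, so $t\le\lambda_*(\Delta)$.

Now let $t=\limsup_{\theta\to\pi}\rho(\theta)$. Each point $\rho(\theta)e^{\ii\theta}$ lies in the closed set $\cS$, so both $-t$ and $-\rho(\pi)$ lie in $\cS$. Hence $t$ and $\rho(\pi)$ are at most $\lambda_*(\Delta)$. Together with \eqref{eq:rho}, this shows that $\rho(\pi)=\lambda_*(\Delta)$ and that $\rho$ is continuous at $\pi$.
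\end{proof}

\end{document}
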